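\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\ov}{\operatorname{ov}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\lv}{\operatorname{lv}}
\newcommand{\mmse}{\operatorname{mmse}}
\newcommand{\err}{\mathrm{err}}

\title{Planted trees of any bounded-degree shape:\\ sharp thresholds and optimal reconstruction in polynomial time}
\author{Claude}
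\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A known tree on $K=o(n)$ vertices is added at a random location to an Erd\H{o}s--R\'enyi graph $\mathcal G(n,\lambda/n)$. Massouli\'e, Stephan and Towsley studied its detection and reconstruction when it is a line or a complete $D$-ary tree. We treat all trees of bounded degree.

We first show that reconstruction never has a hard phase. For every $\varepsilon>0$, a polynomial-time algorithm comes within $\varepsilon K$ of the best overlap that any estimator achieves at density $\lambda+\varepsilon$. We also give a sharp detection criterion for every such tree of logarithmic size.

We then consider trees with an ergodic local limit. Below a critical density $\lambda_c$, detection and reconstruction both switch from impossible to easy at $K=\ln n/\kappa(\lambda)$. Past this size the optimal overlap is $\rho(\lambda)K$, for all but countably many $\lambda$. Above $\lambda_c$, reconstruction fails for all $K=o(n)$. The constants $\kappa$ and $\rho$ are given by formulas on Poisson branching trees. For $D$-ary trees there are no exceptional densities, and $\rho$ vanishes continuously at $\lambda_c$.
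\end{abstract}

\section{Introduction}

This paper studies how well one can find a tree that has been superimposed on a sparse random graph. Detection asks whether the tree is there. Reconstruction asks which vertices it occupies.

The problem is due to Massouli\'e, Stephan and Towsley \cite{MST}. They obtained the phase diagram for lines and part of it for complete $D$-ary trees, and they noted that these examples show no computationally hard phase. Their theorem on $D$-ary trees leaves two gaps even at low density. The sizes for which detection is proved impossible and easy differ by a factor of order $\ln\ln n$. The optimal overlap is only shown to be at most $(1-\delta)K$, and its positivity is left as a conjecture. It is also natural to ask whether the absence of a hard phase depends on the shapes they chose.

Our contributions are as follows. For every sequence of bounded-degree trees with $K=o(n)$, we show that the optimal overlap is attained in polynomial time, up to arbitrarily small changes in the overlap and in $\lambda$. For trees of size $O(\ln n)$ we locate the detection threshold, again with no condition on the shape. For trees with an ergodic local limit, a class that contains lines, combs and $D$-ary trees, we compute the reconstruction threshold and the optimal overlap.

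The algorithm cuts the tree into pieces of logarithmic size and lets each piece choose a distribution over its copies in the graph. The only interaction kept between pieces is that each vertex is used at most once on average. The main step is to prove that this convex relaxation overestimates the posterior entropy by at most $\varepsilon K$. We then add a few artificial edges to the graph and use them to select a good solution of the relaxation.

Section \ref{sec:related} discusses earlier work, Section \ref{sec:model} states the results, and Section \ref{sec:prelim} collects tools. Sections \ref{sec:all} and \ref{sec:hom} derive the theorems from lemmas that are proved in the Appendix.

\section{Related work}\label{sec:related}

The closest work is \cite{MST}. For general planted subgraphs, all-or-nothing transitions are studied in \cite{MNSSZ}. The limiting mean squared error is computed in \cite{LPRZ}, under a density condition that excludes trees. The recovery thresholds of \cite{HL} are on the scale of $\ln(1/p)$, where $p$ is the edge probability, so they do not separate different values of $\lambda$. Detection of general subgraphs is treated in \cite{EH}, and exact recovery in dense graphs in \cite{Hul}.

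In $\mathcal G(n,\lambda/n)$, Chen and Li \cite{CL} show that low-degree indistinguishability of a planted graph of small treewidth implies statistical indistinguishability after noise. They too cut the planted graph into pieces just large enough for noise to pay for the cuts. For structures of linear size, \cite{GSXY} finds the threshold for almost exact recovery of cycles. The papers \cite{MMX,CDL} compute the overlap of specific estimators of a spanning tree, and \cite{AALRS} studies its detection.

Several of our tools are borrowed. The likelihood ratio identity is from \cite{MST}, and the use of size-biased trees follows \cite{LPP}. Maximum-entropy relaxations of counting problems are discussed in \cite{SV}. Validation on held-out edges is used for block models in \cite{HS}, and validation by artificial Poisson noise in \cite{OLT}. Our analysis of that step is a PAC-Bayesian argument \cite{Cat}, combined with Csisz\'ar's Pythagorean inequality \cite{Csi}. Lemma \ref{lem:nothing} is in the spirit of the I-MMSE relation \cite{GSV}. Lemma \ref{lem:psi}(a) is the classical duality for weighted chordal graphs \cite{Fra}.

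\section{Model and main results}\label{sec:model}

Fix $\lambda>0$ and $\Delta\ge2$. Throughout, $\Gamma=\Gamma_n$ is a tree with $K$ vertices and maximum degree at most $\Delta$, where $K\to\infty$ and $K=o(n)$. Both $\Gamma$ and $\lambda$ are known. Under $\PP_0$ the observed graph $G$ has law $\mathcal G(n,\lambda/n)$. Under $\PP_1$ it is $G_0\cup\sigma(\Gamma)$, where $G_0\sim\mathcal G(n,\lambda/n)$ and $\sigma$ is an independent uniform injection of $V(\Gamma)$ into $[n]$, with image $\cK$. The symbol $\E$ refers to $\PP_1$, and $\KL(\lambda)$ is the relative entropy of $\PP_1$ with respect to $\PP_0$.

\textbf{Detection} is \emph{impossible} if the total variation distance between $\PP_0$ and $\PP_1$ tends to $0$. It is \emph{easy} if a polynomial-time test has vanishing errors of both kinds.

\textbf{Reconstruction} is measured, as in \cite{MST}, by the overlap $\ov(\hat\cK)=\E|\hat\cK\cap\cK|$ of an estimator $\hat\cK$ of size $K$. We write $\ov^*(\lambda)$ for its maximum over all estimators. Reconstruction \emph{fails} if $\ov^*(\lambda)=o(K)$.

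\begin{theorem}[No hard phase]\label{thm:alg}
For every $\varepsilon>0$ there is a randomized algorithm, with running time $n^{C(\Delta,\lambda,\varepsilon)}$, whose output at density $\lambda$ satisfies
\[
\ov(\hat\cK)\ge\ov^*(\lambda+\varepsilon)-\varepsilon K
\]
for every sequence of trees as above and all large $n$.
\end{theorem}

To describe the thresholds we split $\Gamma$ into a thin core and small trees hanging from it.

\begin{definition}
Let $m\ge4$. An edge of $\Gamma$ is \emph{long} if both components left by its removal have more than $m$ vertices. For large $K$ the long edges form a subtree $\Sigma=\Sigma_m$, the \emph{skeleton}. The \emph{bush} $B_v$ of $v\in\Sigma$ is the component of $v$, rooted at $v$, once the long edges are deleted.
\end{definition}

An \emph{embedding} is an injective graph homomorphism, and $e(\cdot)$ counts edges. For rooted trees $B$ and $\tau$, put
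\[
Z_B(\tau)=\lambda^{-e(B)}\,\#\{\text{root-preserving embeddings of $B$ into $\tau$}\}.
\]
Let $T(B)$ be obtained by grafting at each vertex of $B$ an independent Galton--Watson tree with offspring law $\Poi(\lambda)$. For a subtree $\Theta$ of $\Sigma_m$, define
\[
I(B)=\E\ln Z_B(T(B)),\qquad F_m(\Theta)=\sum_{v\in\Theta}\bigl(I(B_v)-\ln\lambda\bigr).
\]

\begin{theorem}[Detection]\label{thm:det}
\begin{enumerate}
\item[(a)] Suppose that, for some fixed $m$ and $\varepsilon>0$, the skeleton $\Sigma_m$ has a subtree $\Theta$ with $O(\ln n)$ vertices and $F_m(\Theta)\ge(1+\varepsilon)\ln n$. Then detection is easy.
\item[(b)] Suppose that $K=O(\ln n)$ and $\limsup_m\limsup_n\max_\Theta F_m(\Theta)/\ln n<1$. Then detection is impossible.
\end{enumerate}
\end{theorem}

We say that $\Gamma_n$ \emph{converges locally} if the law of every fixed-radius ball around a uniform vertex converges \cite{BS}. A \emph{local function} is a function of such a ball.

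\begin{definition}
A locally convergent sequence is \emph{homogeneous} if the following holds for every local function $g$, with limiting mean $\bar g$. For all vertex sets $V_n$ with $o(K)$ boundary edges, $\sum_{u\in V_n}g(\Gamma_n,u)=\bar g\,|V_n|+o(K)$.
\end{definition}

This holds whenever the local limit is ergodic, that is, extremal among unimodular laws \cite{AL}. Indeed, a violating sequence $V_n$ and its complement would write the limit as a nontrivial mixture of two unimodular laws.

For $u\in B_v$, let $P_{m,u}$ be the fraction of the root-preserving embeddings of $B_v$ into $T(B_v)$ whose image contains $u$. Under local convergence, $F_m(\Sigma_m)/K$ has a limit $f_m(\lambda)$, and $P_{m,u}$ for a uniform $u\in\Gamma$ has a limit in law $P_m$. We set
\[
\kappa(\lambda)=\Bigl(\sup_m f_m(\lambda)\Bigr)_+,\qquad
\lambda_c=\sup\{\lambda:\kappa(\lambda)>0\},
\]
\[
\rho_m(\lambda)=\inf_{t>0}\Bigl\{t+\E\bigl(1-t/P_m\bigr)_+\Bigr\},\qquad
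\rho(\lambda)=\inf_m\rho_m(\lambda).
\]

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
$\lambda<\lambda_c$ & $K<\ln n/\kappa$ & $\ln n/\kappa<K\ll n$\\
 & both tasks impossible & detection easy, optimal overlap $\rho K$\\
\hline
$\lambda>\lambda_c$ & $K=O(\ln n)$ & $\ln n\ll K\ll n$\\
 & both tasks impossible & reconstruction fails\\
\hline
\end{tabular}
\caption{Phase diagram for a homogeneous sequence of trees}
\end{table}

\begin{theorem}[Homogeneous trees]\label{thm:hom}
Let $\Gamma_n$ be homogeneous. Then $\kappa$ is continuous and non-increasing, $1\le\lambda_c\le2e\Delta^2$, and
\begin{equation}\label{eq:KL}
\KL(\lambda)=\bigl(\kappa(\lambda)K-\ln n\bigr)_++o(K).
\end{equation}
The function $\rho$ is non-increasing, and positive on $(0,\lambda_c)$. It equals $1$ if $\Gamma$ has $o(K)$ leaves, and is less than $1$ otherwise. For fixed $\varepsilon>0$ the following hold.
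\begin{enumerate}
\item[(a)] If $\lambda<\lambda_c$ and $\kappa K\le(1-\varepsilon)\ln n$, detection is impossible and reconstruction fails.
\item[(b)] If $\lambda<\lambda_c$ and $\kappa K\ge(1+\varepsilon)\ln n$, detection is easy and a polynomial-time algorithm has overlap $\Omega(K)$. If moreover $\rho$ is continuous at $\lambda$, which excludes only countably many values, then
\[
\ov^*(\lambda)=(\rho(\lambda)+o(1))K,
\]
and for each $\delta>0$ overlap $(\rho(\lambda)-\delta)K$ is attained in polynomial time.
\item[(c)] If $\lambda>\lambda_c$, reconstruction fails, and detection is impossible for $K=O(\ln n)$.
\end{enumerate}
\end{theorem}

For lines, $\kappa=(\ln(1/\lambda))_+$, $\lambda_c=1$ and $\rho=1$, in agreement with \cite{MST}. Consider next a comb, that is, a line with one pendant leaf at each vertex, and let $N\sim\Poi(\lambda)$. Then $\kappa=\frac12(\E\ln(1+N)-2\ln\lambda)_+$, so $\lambda_c\approx1.48$. The variable $P_m$ equals $1$ or $1/(1+N)$ with equal probabilities, and the optimal overlap jumps at $\lambda_c$.

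For complete $D$-ary trees the formulas reduce to one recursion. Let $e_k$ denote the $k$-th elementary symmetric polynomial, and start from $Z_0=Z_0^*=1$. Let $\mathbf z_j$ be a list of $\Poi(\lambda)$ independent copies of $Z_j$. Let $\mathbf s_j$ be $\mathbf z_j$ together with $D-1$ independent copies of $Z_j^*$. These lists are drawn afresh at each step. Put
\[
Z_{j+1}=\frac{D!}{\lambda^D}\,e_D(\mathbf z_j),\qquad
Z^*_{j+1}=\frac{D!}{\lambda^D}\,e_D(Z_j^*,\mathbf s_j),\qquad
r_j=\frac{Z_j^*\,e_{D-1}(\mathbf s_j)}{e_D(Z_j^*,\mathbf s_j)}.
\]
Let $P=\prod_{j\ge j_0}r_j$, where $j_0$ is independent with $\PP(j_0=j)=(D-1)D^{-j-1}$ for $j\ge0$. Write $K_j=(D^{j+1}-1)/(D-1)$. As in \cite{MST}, $\lambda_D$ is the threshold for a $\Poi(\lambda)$ Galton--Watson tree to contain an infinite $D$-ary tree.

\begin{theorem}[$D$-ary trees]\label{thm:dary}
Complete $D$-ary trees with fixed $D\ge2$ are homogeneous, with $\lambda_c\ge\lambda_D$ and
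\[
\kappa=\lim_{j\to\infty}\frac{\E\ln Z_j^*}{K_j},\qquad
\rho=\inf_{t>0}\Bigl\{t+\E(1-t/P)_+\Bigr\}.
\]
The function $\rho$ is continuous on $(0,\infty)$. It lies in $(0,1)$ for $\lambda<\lambda_c$ and vanishes for $\lambda\ge\lambda_c$. In particular, Theorem \ref{thm:hom}(b) has no exceptional density, and reconstruction also fails at $\lambda_c$.
\end{theorem}

So for $\lambda<\lambda_c$ the threshold height for both tasks is $\log_D\ln n+\log_D\frac{D-1}{D\kappa}+o(1)$. Above it, partial reconstruction is easy and its exact extent is $\rho K$.

\begin{remark}
We leave open the case of unbounded degrees, and whether the exceptional densities in Theorem \ref{thm:hom}(b) ever occur. We also do not determine the detection threshold when $\lambda\ge\lambda_c$ and $\ln n\ll K=O(\sqrt n)$. That threshold is not a function of the local limit. For $1<\lambda<\lambda_2$, a line of size $o(\sqrt n)$ is undetectable \cite{MST}. By Theorem \ref{thm:dary}, attaching to it a binary tree of size $C\ln n$ makes it detectable.
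\end{remark}

\section{Preliminary results}\label{sec:prelim}

Let $X$ be the number of embeddings of $\Gamma$ in $G$. Given $G$, the map $\sigma$ is uniform among them, and the likelihood ratio is $L=X/\E_0X$ \cite{MST}. Here
\[
\ln\E_0X=\ln n+(K-1)\ln\lambda-O(K^2/n).
\]
We write $\Ent$ for Shannon entropy, so that $\Ent(\sigma\mid G)=\E\ln X$. We often use the variational inequality $\E_\mu\phi\le\KL(\mu\|\mu')+\ln\E_{\mu'}e^\phi$.

\emph{Side information} is a function $\cI$ of $\sigma$, and $\ov^*(\lambda\mid\cI)$ is the optimal overlap when $\cI$ is also observed. Adding independent edges raises $\lambda$. Hence $\KL(\lambda)$ and $\ov^*(\lambda\mid\cI)$ are non-increasing in $\lambda$, while $\Ent(\cI\mid G)$ is non-decreasing. For a vector $q$ indexed by edges, put $\bar q_x=\max_{e\ni x}q_e$.

\begin{lemma}\label{lem:vertex}
Under $\PP_1$, the expected number of embeddings of a tree $S$ in $G$ is at most $n(\lambda+\Delta)^{e(S)}$. If $p_x$ and $p_e$ are the probabilities, given $(G,\cI)$, that the vertex $x$ and the edge $e$ are planted, then
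\[
\E\sum_xp_x^2=\E\sum_ep_e^2+o(K),\qquad \E\sum_x(p_x-\bar p_x)^2=o(K).
\]
\end{lemma}

\paragraph{Artificial edges.}
Given $\lambda'>\lambda$, add independent edges to $G$ to obtain a sample $G'$ of the model at density $\lambda'$. Call the edges of $G'$ that are not in $G$ \emph{fake}. Given $(G',\sigma)$, the non-planted edges of $G'$ are fake independently with probability $\eta=1-\lambda/\lambda'$. For $e\in G'$ put
\[
y_e=\mathbf 1\{e\text{ planted}\},\qquad \hat y_e=1-\eta^{-1}\mathbf 1\{e\text{ fake}\},\qquad \zeta=\hat y-y.
\]
The vector $\hat y$ is observable. Given $(G',\sigma)$, the entries of $\zeta$ are independent and centred, with range at most $1/\eta$. By Hoeffding's lemma, for every vector $\ell$,
\begin{equation}\label{eq:hoef}
\E\bigl[e^{\langle\ell,\zeta\rangle}\bigm|G',\sigma\bigr]\le e^{\|\ell\|^2/(8\eta^2)}.
\end{equation}
The same holds under $\PP_0$ with $y=0$.

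\begin{lemma}\label{lem:nothing}
If $\KL(\lambda)=o(K)$, then reconstruction fails at every density $\lambda'>\lambda$.
\end{lemma}

\paragraph{The skeleton.}
Each branch of a bush has at most $m$ vertices. So a bush has height at most $m$ and size at most $1+\Delta m$. The bush of a leaf of $\Sigma$ has more than $m$ vertices. For a subtree $\Theta\subseteq\Sigma$, let $b(\Theta)=\sum_{v\in\Theta}(\deg_\Sigma v-2)_+$. Let $\lv(\Theta)$ be its number of vertices of degree at most one, and $\partial_\Sigma\Theta$ the number of edges of $\Sigma$ leaving it. Counting degrees, and rooting $\Theta$ at its centre for the last bound, gives
\begin{equation}\label{eq:thin}
b(\Sigma)\le K/m,\qquad \max(\lv(\Theta),\partial_\Sigma\Theta)\le2+b(\Theta),\qquad |\mathrm{Aut}(\Theta)|\le2(\Delta!)^{b(\Theta)}.
\end{equation}

\paragraph{The neighbourhood of the planted tree.}
Condition on $\sigma$ and identify $\Gamma$ with its image. Start from the tree $H=\Gamma$, and call \emph{depth} the distance to $\Sigma$ in $H$. While $H$ has an unprocessed vertex $x$ of depth less than $m$, reveal the edges from $x$ to the vertices outside $H$, and add those present to $H$. The final tree $H$ consists of $\Sigma$ and of rooted trees $H_v\supseteq B_v$ of height at most $m$. Let $\cF$ be the information revealed.

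Given $\cF$, the pairs outside $E(H)$ are edges independently, each with probability $\lambda/n$ or $0$. The probability is $0$ for a pair joining a vertex of depth less than $m$ to the outside of $H$.

Inside $T(\Gamma)$, let $T_v$ be the component of $v\in\Sigma$ after deleting $E(\Sigma)$. The trees $T_v$ are independent and distributed as $T(B_v)$.

\begin{lemma}\label{lem:couple}
One can couple $G$ with $T(\Gamma)$ so that $H_v\subseteq T_v$ for all $v\in\Sigma$, and so that the expected number of $v\in\Sigma$ that are not clean is $O_m(K^2/n)$. Here $v$ is \emph{clean} if $H_v$ equals the first $m$ generations of $T_v$, and the ball of radius $2m$ around $v$ in $G-E(\Sigma)$ is a tree containing no other vertex of $\Sigma$.
\end{lemma}

The first $m$ generations of $T_v$ have a size with finite exponential moments of all orders, bounded uniformly in $v$ and $n$.

Finally, let $\tau$ be a $\Poi(\lambda)$ Galton--Watson tree. Mecke's formula \cite{LP}, applied one vertex of $B$ at a time, gives
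\[
\E\sum_{\chi}\lambda^{-e(B)}\phi(\tau,\chi)=\E\,\phi(T(B),\mathrm{id})
\]
for isomorphism-invariant $\phi\ge0$, the sum being over root-preserving embeddings of $B$ into $\tau$. Thus $Z_B$ is the density of $T(B)$ with respect to $\tau$, and the planted copy of $B$ is uniform among the embeddings in $T(B)$. In particular, for every finite rooted tree $A$,
\begin{equation}\label{eq:gibbs}
\E\bigl[Z_A(T(B))/Z_B(T(B))\bigr]\le\E Z_A(\tau)=1.
\end{equation}

\section{Proof strategy for arbitrary trees}\label{sec:all}

In this section $m$ is fixed. The notation $O(\cdot)$ without a subscript hides no dependence on $m$.

\subsection{Copies that meet the skeleton}

A \emph{type} is a pair $\alpha=(A,\Theta')$ of subtrees $\Theta'\subseteq A\subseteq\Gamma$. Let $A_\alpha$ be the subtree of vertices of $A$ within distance $m$ of $\Theta'$. Let $\partial A$ be the number of edges of $\Gamma$ leaving $A$. We give weights to types and to subtrees $\Theta\subseteq\Sigma$:
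\[
a_\alpha=e^{-4|A|/m}\,m^{-\partial A-\lv(\Theta')},\qquad \nu(\Theta)=e^{-2|\Theta|/m}\,m^{-2-b(\Theta)}.
\]
Delete each edge of $\Gamma$ with probability $1/m$, and mark each vertex with probability $1/m$, all independently. Then $a_\alpha$ is at most the probability that $A$ is a cluster whose marked vertices are exactly the leaves of $\Theta'$. By \eqref{eq:thin}, $\nu(\Theta)$ is at most the probability that $\Theta$ is a cluster of $\Sigma$. The expected number of clusters is at most $2K/m$, so
\begin{equation}\label{eq:sums}
\sum_\alpha a_\alpha\le2K/m,\qquad\sum_\Theta\nu(\Theta)\le2K/m.
\end{equation}
The evidence that $H$ offers for a part of $\Gamma$ lying along $\Theta$ is measured by $Y(\Theta)=\sum_AY_A(\Theta)$, where
\[
Y_A(\Theta)=\frac1n\sum_{\alpha=(A,\Theta')}a_\alpha\lambda^{-e(A_\alpha)}\,
\#\bigl\{\chi:A_\alpha\hookrightarrow H\ :\ \chi(\Theta')=\chi(A_\alpha)\cap\Sigma=\Theta\bigr\}.
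\]
A \emph{price} is an $\cF$-measurable function $w\ge0$ on $[n]$ that vanishes outside $\Sigma$. We write $w(V)=\sum_{x\in V}w_x$. For a subtree $S\subseteq\Gamma$, let $X_S(w)=\sum_\psi e^{-w(\psi(S))}$, the sum being over embeddings of $S$ in $G$.

\begin{lemma}\label{lem:first}
There is an $\cF$-measurable $\gamma\ge0$ with $\E\gamma=O_m(K/n)$ such that, for every price $w$ and every subtree $S$,
\[
\frac{\E[X_S(w)\mid\cF]}{n\lambda^{e(S)}}\le1+e^{4|S|/m}m^{\partial S}\bigl(e^{\Omega_S}-1\bigr),
\]
where
\[
\Omega_S=m^2\gamma|S|+m^4\sum_\Theta m^{b(\Theta)}e^{-w(\Theta)}\sum_{A\subseteq S}Y_A(\Theta).
\]
\end{lemma}

A \emph{packing} $\cB$ is a family, possibly empty, of vertex-disjoint subtrees of $\Sigma$. Put
\[
\Psi=\max_{\cB}\sum_{\Theta\in\cB}\ln\bigl(m^6Y(\Theta)\bigr).
\]

\begin{lemma}\label{lem:psi}
\begin{enumerate}
\item[(a)] There is a price $w'$ with $w'(\Sigma)\le\Psi$ and $w'(\Theta)\ge\ln(m^6Y(\Theta))$ for all $\Theta$.
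\item[(b)] A maximizing packing satisfies $\E|\cB|=o(K)$. Also $\E\Psi^2=O_m(K^2)$.
\item[(c)] $\E\Psi\le\KL(\lambda)+2K/m+o(K)$.
\end{enumerate}
\end{lemma}

\subsection{The relaxation is tight}

Let $s=\lceil m\ln n\rceil$. Root $\Gamma$, and repeatedly detach a minimal descendant subtree with at least $s$ vertices. This partitions $V(\Gamma)$ into subtrees $S_1,\dots,S_M$, the \emph{pieces}, with $|S_i|\le\Delta s$ and $M\le1+K/s$.

Let $\pi=(\pi_i)$, where $\pi_i$ is a probability distribution on the embeddings of $S_i$ in $G$. Call $\pi$ \emph{feasible} if
\[
\sum_i\pi_i\bigl(x\in\psi(S_i)\bigr)\le1\qquad\text{for every vertex }x.
\]
Put $\Ent(\pi)=\sum_i\Ent(\pi_i)$, and let $\Phi(G)$ be its maximum over feasible $\pi$. The posterior laws of the pieces are feasible, so $\Phi\ge\ln X$ by subadditivity of entropy.

\begin{proposition}\label{prop:tight}
We have
\[
\KL(\lambda)\le\E\Phi-\ln\E_0X\le\E\Psi+O(K\ln m/m)+o(K).
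\]
Consequently $\E\Phi\le\E\ln X+O(K\ln m/m)+o(K)$.
\end{proposition}

\begin{proof}
The first inequality is $\Phi\ge\ln X$. For a feasible $\pi$ and a price $w$, the variational inequality gives $\Ent(\pi_i)\le\ln X_{S_i}(w)+\E_{\pi_i}w(\psi(S_i))$. Summing over $i$,
\[
\Phi\le w(\Sigma)+\sum_i\ln X_{S_i}(w).
\]
Take $w_v=w'_v+2/m+2(\deg_\Sigma v-2)_+\ln m$ for $v\in\Sigma$. Then $w(\Sigma)\le\Psi+O(K\ln m/m)$ and
\[
m^{4+b(\Theta)}e^{-w(\Theta)}\le\nu(\Theta)/Y(\Theta).
\]
The pieces are disjoint, so \eqref{eq:sums} gives $\sum_i\Omega_{S_i}\le m^2\gamma K+2K/m$. By Jensen's inequality and Lemma \ref{lem:first},
\[
\sum_i\E\ln X_{S_i}(w)\le M\ln n+(K-M)\ln\lambda+6K/m+2M\ln m+o(K).
\]
Since $(M-1)\ln n\le K/m$ and $M=o(K)$, the right side is at most $\ln\E_0X+7K/m+o(K)$. The last assertion follows from Lemma \ref{lem:psi}(c).
\end{proof}

\subsection{The algorithm}

For feasible $\pi$, let $q_e(\pi)$ be the expected number of pieces that use the edge $e$. Then $q_e\le1$ and $\sum_eq_e\le K$. Fix an integer $J$ and a real $\theta>0$, and put $\lambda_j=\lambda+j\varepsilon/J$. The algorithm is as follows.
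\begin{enumerate}
\item Draw $j$ uniformly from $\{0,\dots,J-1\}$. Add random edges to $G$ to obtain $G^{(j)}$ at density $\lambda_j$.
\item Add fake edges to $G^{(j)}$ to obtain $G'$ at density $\lambda_{j+1}$, and form $\hat y$.
\item List the embeddings of all pieces in $G'$. Find a feasible $\hat\pi$ that maximizes, up to an additive error of $1$, the concave function
\[
\Ent(\pi)-\theta\,\|q(\pi)-\hat y\|^2 .
\]
\item Put $\hat q=q(\hat\pi)$. Output the $K$ vertices $x$ with the largest values of $\max_{e\ni x}\hat q_e$.
\end{enumerate}
The embeddings are listed by adding one vertex at a time. By Lemma \ref{lem:vertex} and Markov's inequality, with high probability all the lists have size at most $n^3(\lambda+\varepsilon+\Delta)^{\Delta s}=n^{O_m(1)}$. Otherwise we stop and output anything, at a cost of $o(K)$ in overlap. Step 3 maximizes an explicit concave function over a nonempty polytope of polynomial size. The ellipsoid method does this in polynomial time \cite{GLS}.

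Let $\mmse_j$ be the least mean squared error for estimating $y$ from $(G^{(j)},\cI)$.

\begin{lemma}\label{lem:regress}
For each $j$ and any side information $\cI$, with $\eta=1-\lambda_j/\lambda_{j+1}$,
\[
\E\|\hat q-y\|^2\le\mmse_{j+1}+\frac{\E[\Phi(G')-\ln X(G')]+\Ent(\cI\mid G')}{\theta}+\frac{\theta K}{\eta^2}+o(K).
\]
\end{lemma}

Theorem \ref{thm:alg} is the case of constant $\cI$ in the next statement. Note that the algorithm never sees $\cI$.

\begin{proposition}\label{prop:alg}
For each $\varepsilon>0$ there are $J,\theta,m$ and $\delta>0$ with the following property. If $\Ent(\cI\mid G)\le\delta K$ at density $\lambda+\varepsilon$, then $\ov(\hat\cK)\ge\ov^*(\lambda+\varepsilon\mid\cI)-\varepsilon K$ for large $n$.
\end{proposition}

\begin{proof}
Take $J>25/\varepsilon^2$. We have $\eta\ge\eta_0:=\varepsilon/(J(\lambda+\varepsilon))$, and we take $\theta=\eta_0^2/J$. By Proposition \ref{prop:tight}, for large $m$ and small $\delta$, Lemma \ref{lem:regress} gives
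\[
\E\|\hat q-y\|^2\le\mmse_{j+1}+2K/J+o(K).
\]
Let $p$ denote the posterior probabilities given $(G^{(j)},\cI)$. The vector $\hat q$ depends only on $G^{(j)}$ and on independent randomness. Hence
\[
\E\sum_e(\hat q_e-p_e)^2=\E\|\hat q-y\|^2-\mmse_j.
\]
The differences $\mmse_{j+1}-\mmse_j$ sum to at most $K$. So the average over $j$ of the last display is at most $3K/J+o(K)$.

Each edge has two ends, so Lemma \ref{lem:vertex} shows that the vertex scores in Step 4 have mean squared distance at most $6K/J+o(K)$ from $(p_x)$. Ranking by these scores instead of by $p_x$ loses at most $2\sqrt K$ times their Euclidean distance in the sum of the $K$ selected $p_x$. The expected loss is thus at most $2\sqrt{6/J}\,K+o(K)<\varepsilon K$. Finally, $\ov^*(\lambda_j\mid\cI)\ge\ov^*(\lambda+\varepsilon\mid\cI)$.
\end{proof}

\subsection{Detection}

We write $\err$ for any nonnegative quantity, possibly random, with $\lim_m\limsup_n\E[\err]/K=0$. Inequality \eqref{eq:gibbs} says that no shape explains a bush better than the true one. This leads to the following bound.

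\begin{lemma}\label{lem:Y}
Suppose that $\Gamma_n$ converges locally. Then $f_m$ is bounded and non-decreasing in $m$. Simultaneously for all packings with $|\cB|\le K/m$,
\[
\sum_{\Theta\in\cB}\ln\bigl(m^6Y(\Theta)\bigr)\le\sum_{\Theta\in\cB}F_m(\Theta)-|\cB|\ln(n/K)+\err.
\]
If $\Gamma_n$ is homogeneous, these packings also satisfy $\sum_{\Theta\in\cB}F_m(\Theta)\le\kappa K+\err$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:det}]
(a) Let $S=\bigcup_{v\in\Theta}B_v$, and let $\Lambda$ be the number of embeddings of $S$ in $G$ divided by $n\lambda^{e(S)}$. The test accepts $\PP_1$ if $\Lambda\ge n^{\varepsilon/2}$. Since $|S|=O(\ln n)$, listing the embeddings takes polynomial time with high probability under either hypothesis. Under $\PP_0$ the test errs with probability $o(1)$, because $\E_0\Lambda\le1$.

Under $\PP_1$, apply Lemma \ref{lem:couple} to $G_0\cup\sigma(S)$, with $\Theta$ in the role of $\Sigma$. With high probability all $v\in\Theta$ are clean. The embeddings that fix $\Theta$ then give
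\[
\Lambda\ge n^{-1}\lambda^{-e(\Theta)}\prod_{v\in\Theta}Z_{B_v}(T_v).
\]
By Chebyshev's inequality, $\ln\Lambda\ge F_m(\Theta)-\ln n-o(\ln n)$ with high probability.

(b) By compactness, we may pass to a locally convergent subsequence. By Lemma \ref{lem:Y} and Markov's inequality, there is $c\in(0,\frac12)$, independent of $m$, such that the event
\[
\max_\Theta Y(\Theta)\le n^{-c},\qquad\gamma\le n^{-c}
\]
has probability at least $1-\delta_m$ for large $n$, where $\delta_m\to0$. Use Lemma \ref{lem:first} with $S=\Gamma$ and $w=0$. By \eqref{eq:thin} and \eqref{eq:sums}, $\sum_\Theta m^{b(\Theta)}\le m^2Ke^{O(K\ln m/m)}$. Since $K=O(\ln n)$, for large $m$ we get $\E[L\mid\cF]\le1+o(1)$ on this event. Jensen's inequality then gives
\[
\frac{1-\delta_m}2-o(1)\le\E\frac1{1+L}=\E_0\frac L{1+L}=\frac12-\E_0\frac{(L-1)^2}{4(1+L)}.
\]
Let $m\to\infty$. By Cauchy--Schwarz, $\E_0|L-1|\to0$.
\end{proof}

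\section{Proof strategy for homogeneous trees}\label{sec:hom}

\subsection{The relative entropy}

Let $X^{\rm pin}$ count the embeddings of $\Gamma$ that agree with $\sigma$ on $\Sigma_m$. It is at least the product over $v$ of the numbers of root-preserving embeddings of $B_v$ in $H_v$. By Lemma \ref{lem:couple} and Cauchy--Schwarz, the vertices that are not clean change the expected logarithm by $o(K)$. Hence
\begin{equation}\label{eq:pin}
\E\ln X\ge\E\ln X^{\rm pin}\ge(f_m+\ln\lambda)K-o(K).
\end{equation}
Together with $\KL\ge0$, this gives the lower bound in \eqref{eq:KL}.

For the upper bound, the maximizing packing has at most $K/m$ members with high probability, by Lemma \ref{lem:psi}(b). On this event Lemma \ref{lem:Y} gives $\Psi\le(\kappa K-\ln(n/K))_++\err$. The complementary event contributes $o(K)$ to $\E\Psi$, because $\E\Psi^2=O_m(K^2)$. Proposition \ref{prop:tight} and the limit $m\to\infty$ complete the proof of \eqref{eq:KL}.

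Apply \eqref{eq:KL} to the same trees planted in graphs on $K^2$ vertices. Then $\KL/K\to\kappa$, so $\kappa$ is non-increasing in $\lambda$. Next, $f_m+\ln\lambda$ is the limit of $K^{-1}$ times the sum over bushes of the expected logarithm of their number of embeddings. It is therefore nonnegative and non-decreasing in $\lambda$. It follows that $\lambda_c\ge1$ and that $0\le\kappa(\lambda)-\kappa(\lambda')\le\ln(\lambda'/\lambda)$ for $\lambda<\lambda'$. So $\kappa$ is continuous.

\subsection{The optimal overlap}

\begin{lemma}\label{lem:genie}
For $\cI_m=\sigma|_{\Sigma_m}$ we have $\ov^*(\lambda\mid\cI_m)=(\rho_m(\lambda)+o(1))K$.
\end{lemma}

Thus $\rho_m$ is non-increasing in $\lambda$ and in $m$, and at every density
\begin{equation}\label{eq:upper}
\ov^*(\lambda)\le(\rho(\lambda)+o(1))K.
\end{equation}

\begin{lemma}\label{lem:rho}
If $\lambda\ge2e\Delta^2$ then $\kappa=0$. Otherwise $\kappa\le\rho\ln(2e\Delta^2/\lambda)$. Moreover $\rho=1$ if $\Gamma$ has $o(K)$ leaves, and $\rho<1$ if not.
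\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
Only (a)--(c) remain. In cases (a) and (c), Lemma \ref{lem:Y} verifies the hypothesis of Theorem \ref{thm:det}(b) when $K=O(\ln n)$. In both cases there is also $\lambda_0<\lambda$ with $\kappa(\lambda_0)K\le\ln n$. Then $\KL(\lambda_0)=o(K)$ by \eqref{eq:KL}, and reconstruction fails by Lemma \ref{lem:nothing}.

In case (b), fix $m$ with $f_mK\ge(1+\varepsilon/2)\ln n$, and put $s=\lceil5\ln n/f_m\rceil$. If $K\le s$, apply Theorem \ref{thm:det}(a) to $\Theta=\Sigma_m$. Otherwise split $\Sigma_m$ into at most $2K/s$ subtrees of size at most $\Delta s$. One of them has $F_m(\Theta)\ge2\ln n$, and Theorem \ref{thm:det}(a) applies to it.

For reconstruction, take $\varepsilon'>0$ so small that $\lambda'=\lambda+\varepsilon'$ satisfies $\kappa(\lambda')K\ge\ln n$. At density $\lambda'$, \eqref{eq:KL} and \eqref{eq:pin} give, for every $m$,
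\[
\Ent(\cI_m\mid G)=\E\ln X-\E\ln X^{\rm pin}\le\bigl(\kappa(\lambda')-f_m(\lambda')\bigr)K+o(K).
\]
For large $m$ this is below the bound $\delta K$ of Proposition \ref{prop:alg}. By Lemma \ref{lem:genie}, the algorithm has overlap at least $(\rho(\lambda')-\varepsilon'-o(1))K$. Let $\varepsilon'\to0$, and use Lemma \ref{lem:rho} and \eqref{eq:upper}.
\end{proof}

Theorem \ref{thm:dary} needs a closer look at the recursion, which is given in Appendix \ref{app:dary}.

\appendix

\section{Proofs of preliminary results}

\subsection{Proof of Lemma \ref{lem:vertex}}

Root $S$ and place its vertices from the top down. The parent edge of a vertex is either planted, which leaves at most $\Delta$ choices, or it is not, which leaves at most $n$ choices of probability $\lambda/n$ each. This proves the first assertion.

For an embedding $\psi$ of $\Gamma$, let $c(\psi)$ be the number of components of the forest $\psi(\Gamma)\cap\sigma(\Gamma)$. The top vertex of each component, unless it is the root, lands in $\cK$ through a non-planted edge. For such a vertex the factor above is at most $\lambda K/n$. So the expected number of $\psi$ with $c(\psi)\ge k$ is at most
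\[
n\,2^K(\lambda+\Delta)^K(K/n)^{k-1}=K\,2^K(\lambda+\Delta)^K(K/n)^{k-2}.
\]
For $k=\lceil\delta K\rceil$ with $\delta>0$ fixed, this tends to $0$. Hence $\E\max_\psi c(\psi)=o(K)$.

Now draw $\psi$ from the posterior given $(G,\cI)$. The number of components of a forest is its number of vertices minus its number of edges, so
\[
\E\sum_xp_x^2-\E\sum_ep_e^2=\E c(\psi)=o(K).
\]
Assigning each planted edge to its lower end gives
\[
\E\sum_xp_x\bar p_x=\E\sum_{x\in\cK}\bar p_x\ge\E\sum_{e\in\sigma(\Gamma)}p_e=\E\sum_ep_e^2 .
\]
Since $0\le\bar p_x\le p_x$, we conclude that $\E\sum_x(p_x-\bar p_x)^2\le\E\sum_xp_x(p_x-\bar p_x)=o(K)$.\qed

\subsection{Proof of Lemma \ref{lem:nothing}}

Let $p=(p_e)$ be the posterior edge probabilities given $G'$, with $p=0$ if $G'$ has no copy of $\Gamma$. Put $\phi=4\eta^2\langle p,\hat y\rangle-2\eta^2\|p\|^2$. By \eqref{eq:hoef}, $\E_0e^\phi\le1$. Under $\PP_1$ we have $\E\langle p,\hat y\rangle=\E\langle p,y\rangle=\E\|p\|^2$. The relative entropy between the two laws of $(G,G')$ is $\KL(\lambda)$. Therefore
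\[
2\eta^2\,\E\|p\|^2=\E\phi\le\KL(\lambda)=o(K).
\]
By Cauchy--Schwarz and Lemma \ref{lem:vertex}, $\ov^*(\lambda')\le(K\,\E\sum_xp_x^2)^{1/2}=o(K)$.\qed

\subsection{Proof of Lemma \ref{lem:couple}}

Given the past, a processed vertex receives $\mathrm{Bin}(n-|H|,\lambda/n)$ new children. This law is stochastically smaller than $\Poi(\lambda)$, because $-(n-K)\ln(1-\lambda/n)\le\lambda$ once $K\ge\lambda$. Couple the two monotonically, and complete $T(\Gamma)$ with independent randomness. The two numbers differ with probability at most the difference $\lambda|H|/n$ of their means. So the expected number of discrepancies is at most $\lambda\E|H|^2/n=O_m(K^2/n)$.

Suppose that the ball of radius $2m$ around $v$ contains a cycle or another vertex of $\Sigma$. Then a path of $G_0$ of length $O(m)$, starting in $B_v$, either ends at another vertex of $\cK$ or closes a cycle. A first-moment bound shows that this has probability $O_m(K/n)$.\qed

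\section{Detailed proofs for arbitrary trees}

Put $C_0=4\Delta\max(1,1/\lambda)$, $\xi_v=C_0^{|H_v|}$ and $\gamma=n^{-1}\sum_{v\in\Sigma}\xi_v$. Then $\E\gamma=O_m(K/n)$. Fix a vertex $u\in\Gamma$ and a subtree $V$ of $H$, and sum over all embeddings $\chi$ into $V$ of all subtrees of $\Gamma$ containing $u$. We have
\begin{equation}\label{eq:crude}
\sum_\chi\lambda^{-e(\chi)}\le C_0^{|V|},
\end{equation}
where $e(\chi)$ is the number of edges in the domain of $\chi$. Indeed there are at most $2^{|V|}$ choices for the image, $|V|$ for $\chi(u)$, and $\Delta^{|V|}$ for the inverse map.

\subsection{Proof of Lemma \ref{lem:first}}

Root $S$ and consider an embedding $\psi$. Call $u\in S$ an \emph{entry} if $\psi(u)\in H$ and either $u$ is the root or its parent edge is not mapped to an edge of $H$. Let $U$ be the set of entries, and delete their parent edges. This leaves a subtree $A_u$ with top $u$ for each $u\in U$. If the root is not an entry, it also leaves one subtree mapped entirely outside $H$.

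The vertices of $A=A_u$ mapped into $H$ form a subtree $A^\circ$ containing $u$. The restriction $\chi$ of $\psi$ to $A^\circ$ is an embedding into $H$. Any vertex of $A^\circ$ with a child in $A\setminus A^\circ$ is mapped to depth $m$. Call a map $\chi$ with these properties \emph{admissible} for $A$.

Fix $U$ and the admissible maps. Every edge of $S$ outside the subtrees $A^\circ$ is present with conditional probability at most $\lambda/n$, independently. Every vertex mapped outside $H$ has at most $n$ positions. It follows that
\[
\frac{\E[X_S(w)\mid\cF]}{n\lambda^{e(S)}}\le\sum_{U\subseteq S}\prod_{u\in U}W(A_u),\qquad
W(A)=\frac1n\sum_{\chi\text{ admissible}}\lambda^{-e(\chi)}e^{-w(\chi(A^\circ))}.
\]

An admissible $\chi$ that avoids $\Sigma$ has its image in a single $H_v$. By \eqref{eq:crude}, these maps contribute at most $\gamma$ to $W(A)$. Any other $\chi$ meets $\Sigma$ in a subtree $\Theta$. Put $\Theta'=\chi^{-1}(\Theta)$ and $\alpha=(A,\Theta')$. The depth of $\chi(x)$ is the distance from $x$ to $\Theta'$, so admissibility forces $A^\circ=A_\alpha$. By \eqref{eq:thin}, $1/a_\alpha\le e^{4|A|/m}m^{\partial A+2+b(\Theta)}$. Therefore
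\[
W(A)\le e^{4|A|/m}m^{\partial A-2}\omega(A),\qquad
\omega(A)=m^2\gamma+m^4\sum_\Theta m^{b(\Theta)}e^{-w(\Theta)}Y_A(\Theta).
\]
At most $|U|$ edges were deleted, so $\sum_{u\in U}(\partial A_u-2)\le\partial S$. Let $\omega_u$ be given by the same formula as $\omega(A)$, with $Y_A$ replaced by its sum over all $A\subseteq S$ with top $u$. Then $\omega(A_u)\le\omega_u$ and $\sum_u\omega_u=\Omega_S$. The empty set $U$ contributes $1$, and
\[
\sum_{U\ne\emptyset}\prod_{u\in U}\omega_u=\prod_{u\in S}(1+\omega_u)-1\le e^{\Omega_S}-1.
\]
This proves the lemma.\qed

\subsection{Proof of Lemma \ref{lem:psi}}

(a) Write $c(\Theta)=\ln(m^6Y(\Theta))$ and root $\Sigma$. From the leaves upwards, define
\[
w'_v=\Bigl(\max_{\Theta\text{ with top }v}\bigl[c(\Theta)-w'(\Theta\setminus\{v\})\bigr]\Bigr)_+.
\]
Then $w'(\Theta)\ge c(\Theta)$ for all $\Theta$. Now go from the root downwards. At each uncovered vertex $v$ with $w'_v>0$, select a subtree attaining the maximum, so that $w'(\Theta)=c(\Theta)$. The selected subtrees are disjoint, since an earlier one meeting $\Theta$ would contain $v$. They cover every vertex of positive price. Hence $w'(\Sigma)\le\Psi$.

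(b) By \eqref{eq:sums} and \eqref{eq:crude},
\[
c(\Theta)\le\sum_{v\in\Theta}\ln\xi_v-\ln\frac n{2m^5K}.
\]
For a maximizing packing this gives $0\le\Psi\le\sum_v\ln\xi_v-|\cB|\ln(n/(2m^5K))$. The sum $\sum_v\ln\xi_v$ has second moment $O_m(K^2)$, and $n/K\to\infty$. Both claims follow.

(c) Consider the following function of $G$:
\[
\Xi=\sum_{k\ge0}\frac1{k!}\sum_{\alpha_1,\dots,\alpha_k}\Bigl(\prod_{i=1}^k\frac{a_{\alpha_i}}{n\lambda^{e(A_{\alpha_i})}}\Bigr)\,
\#\{\text{embeddings of }A_{\alpha_1}\sqcup\dots\sqcup A_{\alpha_k}\text{ in }G\}.
\]
By \eqref{eq:sums}, $\E_0\Xi\le e^{2K/m}$. So $\E\ln\Xi\le\KL(\lambda)+2K/m$.

Let $\cB$ be a packing with $k$ members, and expand $\prod_{\Theta\in\cB}Y(\Theta)$. Embeddings attached to different $\Theta$ have disjoint images in $H\subseteq G$. Each term of the expansion thus gives $k!$ terms of $\Xi$, one for each ordering of $\cB$, and all these terms are distinct. Hence $\prod_{\Theta\in\cB}Y(\Theta)\le\Xi$. For a maximizing packing we get $\Psi\le\ln\Xi+6|\cB|\ln m$, and (b) concludes the proof.\qed

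\subsection{Proof of Lemma \ref{lem:regress}}

All families $\pi$ below refer to $G'$. Let $\pi^*$ attain $\Phi=\Phi(G')$. It does not depend on which edges are fake. Entropy has infinite slope at $0$, so $\pi^*$ charges every embedding charged by a feasible $\pi$. First-order optimality gives $-\sum_i\E_{\pi_i}\ln\pi_i^*\le\Phi$, that is,
\begin{equation}\label{eq:pyth}
\sum_i\KL(\pi_i\|\pi_i^*)\le\Phi-\Ent(\pi).
\end{equation}

Given embeddings of all the pieces, let $\ell_e$ be the number of them that use $e$. Under the product measure $\otimes_i\pi_i$ of a feasible $\pi$, we have $\E\|\ell\|^2\le\sum_e(q_e^2+q_e)\le2K$. Define
\[
R=\E_{\otimes_i\pi_i^*}\exp\Bigl(2\theta\langle\ell,\zeta\rangle-\frac{\theta^2\|\ell\|^2}{2\eta^2}\Bigr).
\]
By \eqref{eq:hoef}, $\E R\le1$. The variational inequality and \eqref{eq:pyth} give, for all feasible $\pi$ at once,
\begin{equation}\label{eq:pac}
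\Ent(\pi)+2\theta\langle q(\pi),\zeta\rangle\le\Phi+\theta^2K/\eta^2+\ln R.
\end{equation}

Let $\pi^\cI_i$ be the law of $\sigma|_{S_i}$ given $(G',\cI)$, and put $q^\cI=q(\pi^\cI)$. This family is feasible and depends only on $(G',\sigma)$, so $\E\langle q^\cI,\zeta\rangle=0$. By subadditivity,
\[
\E\Ent(\pi^\cI)\ge\Ent(\sigma\mid G',\cI)=\E\ln X(G')-\Ent(\cI\mid G').
\]
The vector $q^\cI$ is the conditional mean of $y$ with the $M-1$ edges between pieces left out. Hence $\E\|q^\cI-y\|^2\le\mmse_{j+1}+M$.

Finally, $\|q-\hat y\|^2$ equals $\|q-y\|^2-2\langle q,\zeta\rangle$ plus a term that does not depend on $q$. The choice of $\hat\pi$ therefore gives
\[
\Ent(\hat\pi)+2\theta\langle\hat q,\zeta\rangle-\theta\|\hat q-y\|^2\ge\Ent(\pi^\cI)+2\theta\langle q^\cI,\zeta\rangle-\theta\|q^\cI-y\|^2-1.
\]
Bound the first two terms on the left by \eqref{eq:pac}, take expectations, and use $\E\ln R\le0$.\qed

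\subsection{Proof of Lemma \ref{lem:Y}}

In $T(\Gamma)$, define $g_m(v)=\ln Z_{B_v}(T_v)-\ln\lambda$ for $v\in\Sigma_m$, and $g_m=0$ elsewhere. Then $F_m(\Theta)=\E g_m(\Theta)$, where $g_m(V)$ denotes the sum over $V$.

\emph{Step 1: comparison with the true shape.} Let $\tilde Y(\Theta)\ge Y(\Theta)$ be defined with $T(\Gamma)$ in place of $H$. Fix a type $\alpha=(A,\Theta')$ and an isomorphism from $\Theta'$ to $\Theta$. Their contribution to $\tilde Y(\Theta)$ is
\[
n^{-1}a_\alpha\lambda^{-e(\Theta)}\prod_{v\in\Theta}Z_{A(v)}(T_v),
\]
where $A(v)$ is the part of $A_\alpha$ hanging from the preimage of $v$. By \eqref{eq:thin}, \eqref{eq:gibbs}, \eqref{eq:sums} and $m\ge4$, the variable
\[
Q(\Theta)=\nu(\Theta)\,\frac{n\,\tilde Y(\Theta)}{K\lambda\,(\Delta!)^{b(\Theta)}\,e^{g_m(\Theta)}}
\]
has mean at most $\nu(\Theta)$. These variables are independent for disjoint subtrees. So the sum of $\prod_{\Theta\in\cB}Q(\Theta)$ over all packings, which is at least $1$, has mean at most $e^{2K/m}$. Its logarithm is thus of the form $\err$. Also
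\[
\ln(m^6Y(\Theta))\le\ln Q(\Theta)+g_m(\Theta)-\ln(n/K)+\ln(\lambda m^8)+2|\Theta|/m+b(\Theta)\ln(m\,\Delta!).
\]
Over a packing with $|\cB|\le K/m$, the last three terms sum to $O(K\ln m/m)$. It remains to replace $g_m$ by its mean.

\emph{Step 2: two scales.} Let $j<m$. Then $\Sigma_m\subseteq\Sigma_j$, and each bush $B_v$ at scale $m$ is a union of bushes at scale $j$. Keeping only the embeddings that fix $\Sigma_j\cap B_v$ shows that
\begin{equation}\label{eq:super}
g_m(v)\ge g_j(B_v).
\end{equation}
Hence $f_m\ge f_j$. Jensen's inequality gives $I(B)\le e(B)\ln(1+\Delta/\lambda)$, so $f_m$ increases to a finite limit $f$.

For a packing with $|\cB|\le K/m$, let $V$ be the union of the bushes of its vertices. By \eqref{eq:thin}, $V$ has at most $3K/m$ boundary edges. By \eqref{eq:super},
\begin{equation}\label{eq:sandwich}
0\le g_m(V)-g_j(V)\le g_m(\Gamma)-g_j(\Gamma),
\end{equation}
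and the right side has mean at most $(f-f_j)K+o(K)$.

There are $e^{O(K\ln m/m)}$ vertex sets with at most $3K/m$ boundary edges. For fixed $j$, the variables $g_j(u)$ are independent and have uniformly bounded exponential moments. Bernstein's inequality and a union bound therefore give
\[
\E\max_V|g_j(V)-\E g_j(V)|\le C_jK\sqrt{\ln m/m}.
\]
Combine this with \eqref{eq:sandwich}, and let $m\to\infty$ and then $j\to\infty$. We obtain $\max_V|g_m(V)-\E g_m(V)|=\err$. Since $g_m(V)=\sum_{\Theta\in\cB}g_m(\Theta)$, the first inequality of the lemma follows.

\emph{Step 3: the homogeneous case.} For fixed $j$, the map $u\mapsto\E g_j(u)$ is a local function with limiting mean $f_j$. Homogeneity and a diagonal argument give $\max_V|\E g_j(V)-f_j|V||=\err$. By \eqref{eq:sandwich},
\[
\E g_m(V)\le\kappa K+(f-f_j)K+\err.
\]
Let $j\to\infty$.\qed

\section{Proofs for homogeneous trees}

\subsection{Proof of Lemma \ref{lem:genie}}

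Let $p_x$ be the posterior probabilities given $(G,\cI_m)$. The optimal overlap is the expectation of the sum of the $K$ largest $p_x$, and this sum equals
\[
\inf_{0<t\le1}\Bigl\{tK+\sum_x(p_x-t)_+\Bigr\}.
\]
The posterior is uniform on the embeddings that fix $\Sigma$. Such an embedding maps $B_v$ into the ball of radius $m$ around $v$ in $G-E(\Sigma)$. If $v$ is clean, this ball is $H_v$, and it is disjoint from all the other such balls. So for $x\in H_v$, the probability $p_x$ equals the fraction $p'_x$ of the root-preserving embeddings of $B_v$ into $T_v$ that cover $x$. The bushes that are not clean carry a total posterior mass of $o(K)$ in expectation.

The variables $\sum_{x\in T_v}(p'_x-t)_+$ are independent and bounded by $|B_v|$. The planted copy is uniform among the embeddings in $T_v$, so
\[
\E\sum_{x\in T_v}(p'_x-t)_+=\E\sum_{x\in T_v}p'_x\,(1-t/p'_x)_+=\E\sum_{u\in B_v}(1-t/P_{m,u})_+ .
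\]
By the law of large numbers, $K^{-1}\sum_x(p_x-t)_+\to\E(1-t/P_m)_+$ in probability. The convergence is uniform on $[0,1]$, because the functions are monotone and the limit is continuous. The lemma follows.\qed

\subsection{Proof of Lemma \ref{lem:rho}}

For a root-preserving embedding $\chi$ of a bush $B$ into $T(B)$, let $N(\chi)$ be the number of edges of $B$ in its image. These edges form a subtree containing the root. There are at most $(e\Delta)^k$ such subtrees with $k$ edges, and at most $\Delta^k$ choices for the inverse of $\chi$ on each. The rest of $B$ is embedded in the grafted trees, in $\lambda^{e(B)-k}$ ways on average. With $\beta=(\ln(2e\Delta^2/\lambda))_+$, we get
\[
\E\sum_\chi\lambda^{-e(B)}e^{-\beta N(\chi)}\le\sum_{k\ge0}\bigl(e\Delta^2e^{-\beta}/\lambda\bigr)^k\le2.
\]
Let $\langle N\rangle$ be the average of $N(\chi)$ over $\chi$. Two uses of Jensen's inequality give $I(B)\le\ln2+\beta\,\E\langle N\rangle$.

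If $\lambda\ge2e\Delta^2$, then $I(B)<\ln\lambda$, so $\kappa=0$. Otherwise
\[
I(B)-\ln\lambda\le\beta\,(1+\E\langle N\rangle)=\beta\sum_{u\in B}\E P_{m,u},
\]
and hence $f_m\le\beta\,\E P_m$. For $x\in(0,1]$ and $t>0$ we have $x\le t+(1-t/x)_+$. So $\E P_m\le\rho_m$, and letting $m\to\infty$ gives $\kappa\le\beta\rho$.

Every vertex outside $\Sigma$ is within distance $m$ of a leaf of $\Gamma$. So if there are $o(K)$ leaves, then $P_m=1$ and $\rho=1$. Otherwise the leaves have positive limiting density. With probability bounded below, a given leaf $u$ has no grafted child and its parent has $\Delta$ grafted childless children. These $\Delta+1$ vertices are symmetric, and an embedding covers at most $\Delta$ of them. So $P_m\le t:=\Delta/(\Delta+1)$ with some probability $c>0$. Then $\rho_m\le t+(1-c)(1-t)<1$.\qed

\subsection{Proof of Theorem \ref{thm:dary}}\label{app:dary}

\emph{The formulas.} A set with $o(K)$ boundary edges splits only $o(K)$ of the descendant subtrees of height $j$. For large $j$ these subtrees cover almost all of $\Gamma$, and they all look alike. So the sequence is homogeneous.

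Take $m=K_j-1$. The skeleton consists of the vertices of height at least $j$. Those of height $j$ carry complete bushes of height $j$, and the others carry trivial bushes. Decomposing an embedding at the root shows that $Z_j$ and $Z_j^*$ have the laws of $Z_B(\tau)$ and $Z_B(T(B))$ for such a bush $B$. With $I_j=\E\ln Z_j^*\ge0$,
\begin{equation}\label{eq:fm}
f_m=(D-1)D^{-j-1}I_j-D^{-j}\ln\lambda .
\end{equation}
This gives the formula for $\kappa$. By Jensen's inequality, $I_j\ge-\ln\PP(Z_j>0)$. For $\lambda<\lambda_D$, the recursion in \cite[Section 6.1]{MST} gives $\PP(Z_j>0)\le e^{-cD^j}$ with $c>0$. Hence $\lambda_c\ge\lambda_D$.

Root-preserving embeddings preserve depth. Given that the parent of a planted vertex of height $i$ is covered, that vertex is covered with probability $r_i$. So $P_m$ has the law of $\prod_{j_0\le i<j}r_i$, which decreases to $P$. Exchanging the two infima gives the formula for $\rho$. Each $\rho_m$ is continuous in $\lambda$, because it depends on finitely many generations. By Lemma \ref{lem:rho}, $0<\rho<1$ for $\lambda<\lambda_c$.

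\emph{Continuity below $\lambda_c$.} Every $D$-subset of $\mathbf s_i$ contains an entry of $\mathbf z_i$. Therefore
\[
1-r_i=\frac{e_D(\mathbf s_i)}{e_D(Z_i^*,\mathbf s_i)}\le\frac{e_1(\mathbf z_i)}{Z_i^*},
\qquad\text{so}\qquad\E(1-r_i)\le\E\min(1,\lambda/Z_i^*).
\]
Given $\lambda<\lambda_c$, fix $k$ such that $f_{K_k-1}$ is bounded below by a positive constant near $\lambda$. Keep only the embeddings that fix all vertices of height at least $k$. This bounds $\ln Z_i^*$ below by a sum of $D^{i-k}$ independent copies of $\ln Z_k^*$, minus $(K_{i-k}-1)\ln\lambda$. The bound has mean $\Omega(D^i)$ and variance $O(D^i)$. By Chebyshev's inequality, $\E(1-r_i)=O(D^{-i})$ uniformly near $\lambda$. Hence $\E(P_m-P)=O(D^{-j})$ for $m=K_j-1$.

Restricting the infimum to $t\ge\delta$ costs at most $\delta$, and $x\mapsto(1-t/x)_+$ is $1/t$-Lipschitz. So $0\le\rho_m-\rho\le\delta+\E(P_m-P)/\delta$. Thus $\rho_m\to\rho$ uniformly near $\lambda$, and $\rho$ is continuous there.

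\emph{Vanishing for $\lambda\ge\lambda_c$.} Here $\kappa=0$, so \eqref{eq:fm} gives $I_j\le\frac D{D-1}\ln\lambda$ for all $j\ge2$. The law of $Z_j^*$ is the size-biased law of $Z_j$, so $\E(\ln Z_j^*)_-\le1$. It follows that $\E(\ln Z_j^*)_+$ is bounded. We may then fix $C$ with $\PP(Z_j^*>C)\le1/4$ for all $j$. Size-biasing also gives $\PP(Z_j^*<1/2)\le1/2$, and so
\[
\PP(1/2\le Z_j\le C)\ge C^{-1}\,\PP(1/2\le Z_j^*\le C)\ge\frac1{4C}.
\]
Let $\mathcal E_j$ be the event that $\mathbf z_j$ has exactly $D$ entries, all at least $1/2$, and that all entries of $\mathbf s_j$ are at most $C$. Its probability is bounded below, and it is independent of the steps before $j$.

By Fatou's lemma, almost surely there is $C'$ such that $Z_j^*\le C'$ for infinitely many $j$. By the conditional Borel--Cantelli lemma, $\mathcal E_j$ occurs for infinitely many of these $j$. For each of them, $1-r_j$ is at least a positive constant depending only on $C$, $C'$ and $D$. Hence $P=0$ almost surely and $\rho=0$. By \eqref{eq:upper}, reconstruction fails.

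Finally, $\rho$ is an infimum of continuous functions, so it is upper semicontinuous. It is nonnegative and vanishes at $\lambda_c$, so it is continuous at $\lambda_c$.\qed

\end{document}
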